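\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand\dd{\mathop{}\!\mathrm{d}}

\title[Low complexity of finite partitions: a short proof]
{A short proof of the equivalence of precompactness, zero maximal pattern
entropy and bounded mean complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Li, Yu and Zhong on finite
partitions of low complexity. The first says that for a collection of
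partitions with a bounded number of atoms, precompactness in the Rokhlin
metric, zero maximal pattern entropy, precompactness of the atoms in $L^2$ and
bounded mean complexity are the same property. The second is its counterpart
for actions of amenable groups, and includes mean equicontinuity. Both are
derived from one quantity, the average distance between two points drawn
independently from the same atom of a partition. We also show by an example
that the second theorem needs its temperedness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Discrete spectrum of a measure-preserving transformation can be detected by
many notions of complexity. In \cite{K67}, Ku\v{s}nirenko characterized it by
the vanishing of all sequence entropies, using a compactness criterion for
sets of partitions. In \cite{HY09}, Huang and Ye expressed this condition
through maximal pattern entropy. In \cite{F97}, Ferenczi characterized
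ergodic systems with discrete spectrum by bounded covering numbers for the
Hamming distance, and Yu \cite{Y19} removed ergodicity. Criteria in terms of
averaged metrics and mean equicontinuity were obtained by Vershik et al.\@
\cite{VZP13}, Garc\'ia-Ramos \cite{G17} and Huang et al.\@ \cite{HLTXY21}.
In \cite{YZZ21}, Yu et al.\@ treated amenable group actions, and also
characterized almost periodicity of a single function by bounded complexity.

Recently, Li, Yu and Zhong \cite{LYZ26} showed that several of these
equivalences hold for arbitrary collections of partitions, with no dynamics
present. The purpose of this paper is to simplify the proofs of their two main
theorems. The first is the following; the definitions are recalled in
Section~2.

\begin{thm}[{\cite[Theorem 1.1]{LYZ26}}]\label{thm:main1}
Let $r\geq 2$ and let $K$ be a collection of partitions of a standard
probability space $(X,\mathcal{B},\mu)$, each with at most $r$ atoms.
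The following are equivalent:
\begin{enumerate}
\item $K$ is precompact for the Rokhlin metric;
\item $K$ has zero maximal pattern entropy;
\item $\{\one_A\colon A\in\alpha\in K\}$ is a precompact subset of $L^2(\mu)$;
\item $K$ has bounded mean complexity.
\end{enumerate}
\end{thm}

The second concerns the translates of one partition; the definitions are
recalled in Section~4.

\begin{thm}[{\cite[Theorem 1.2]{LYZ26}}]\label{thm:main2}
Let a countably infinite discrete amenable group $G$ act by measure-preserving
transformations on a standard probability space $(X,\mathcal{B},\mu)$, and let
$\alpha$ be a finite partition of $X$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ has zero maximal pattern entropy;
\item the functions $\one_A$, $A\in\alpha$, are almost periodic;
\item $\alpha$ has bounded mean complexity with respect to some (equivalently,
every) F{\o}lner sequence;
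\item $\alpha$ is mean equicontinuous with respect to some (equivalently,
every) tempered F{\o}lner sequence.
\end{enumerate}
\end{thm}

Our proofs use one quantity. Given a pseudometric $d$ and a finite partition
$\gamma$, choose an atom of $\gamma$ at random, draw two independent points
from it, and let $V_\gamma(d)$ be their expected distance. If $d$ is the
Hamming distance of a partition $\alpha$, then $V_\gamma(d)$ is a sum of
squared $L^2$ distances, and it is small exactly when $H_\mu(\alpha|\gamma)$
is small. For any $d$, smallness of $V_\gamma(d)$ amounts to a bound on
covering numbers. Unlike a covering number, however, $V_\gamma(d)$ is an
integral of $d$, so it commutes with averages and with bounded almost
everywhere limits. Each implication then takes a few lines.

Most steps of the proof in \cite{LYZ26} become unnecessary. We do not use a
second metric on partitions and its uniform equivalence with the Rokhlin
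metric (Lemma~2.1 there), the approximation of one partition by a coarsening
of another (Lemma~2.2), sequence entropy (Lemma~2.3), the reduction to two
atoms (Proposition~3.2), the pigeonhole argument (Proposition~3.4), the
transfer of covers from F{\o}lner sets to arbitrary finite sets
(Proposition~4.7), or the Egorov-type arguments (Lemma~2.6 and
Proposition~4.8). No result of \cite{LYZ26} is assumed. Beyond textbook facts
on measure and entropy, we need only Lindenstrauss's results on tempered
sequences \cite{L01}. As in \cite{LYZ26}, these are used only for
assertion~(4) of Theorem~\ref{thm:main2}. Several of the individual devices
below are known, and we name their sources where they occur.

Section~2 contains the definitions and three elementary lemmas.
Theorem~\ref{thm:main1} is proved in Section~3. In Section~4 we prove
Theorem~\ref{thm:main2} and show that temperedness cannot be omitted from it,
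a point left open in \cite[Remark 4.9]{LYZ26}.

\section{Preliminaries on entropy and mean complexity}

Throughout, $(X,\mathcal{B},\mu)$ is a standard probability space, $r\geq2$ is
an integer, and logarithms are natural. Precompact means totally bounded.

\subsection{Finite partitions and entropy}
Let $\fP$ be the set of finite measurable partitions of $X$, identified modulo
null sets, and let $\fP_r$ consist of those with at most $r$ atoms. When
individual points matter, we use fixed representatives whose atoms are
disjoint and cover $X$; the arguments work for any such choice.
For $\alpha,\gamma\in\fP$ put
\[
H_\mu(\alpha|\gamma)=-\sum_{B\in\gamma}\sum_{A\in\alpha}
\mu(B)\,\mu(A|B)\log\mu(A|B),\qquad H_\mu(\alpha)=H_\mu(\alpha|\{X\}).
\]
Here $0\log0=0$, and sums over $B\in\gamma$ always omit null atoms.
We use the standard facts (see e.g.\ \cite[Chapter 1]{D11}) that
$H_\mu(\gamma)\leq\log|\gamma|$, that
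$H_\mu(\alpha\vee\gamma)=H_\mu(\gamma)+H_\mu(\alpha|\gamma)$, and that
$H_\mu(\alpha|\gamma)$ is subadditive in $\alpha$ and does not increase when
$\gamma$ is refined. They give
\begin{equation}\label{eq:basic}
H_\mu\biggl(\bigvee_{i=1}^n\alpha_i\biggr)\leq
\log|\gamma|+\sum_{i=1}^nH_\mu(\alpha_i|\gamma).
\end{equation}
The \emph{Rokhlin metric} is
\[
\rho(\alpha,\beta)=H_\mu(\alpha|\beta)+H_\mu(\beta|\alpha)
=2H_\mu(\alpha\vee\beta)-H_\mu(\alpha)-H_\mu(\beta).
\]

\subsection{Maximal pattern entropy}
The \emph{maximal pattern entropy} of $K\subset\fP_r$ is
\[
h^*_\mu(K)=\limsup_{n\to\infty}\frac1n\sup_{\alpha_1,\dotsc,\alpha_n\in K}
H_\mu\biggl(\bigvee_{i=1}^n\alpha_i\biggr),
\]
with $h^*_\mu(\emptyset)=0$. The next lemma is an elementary analogue of a
formula of Huang, Maass and Ye \cite{HMY04}, which identifies the supremum of
the sequence entropies of a partition with its conditional entropy given the
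Kronecker algebra. The greedy selection in the proof goes back to \cite{K67},
and is also used in \cite[Proposition 3.1]{LYZ26}.

\begin{lem}\label{lem:formula}
For every nonempty $K\subset\fP_r$,
\[
h^*_\mu(K)=\inf_{\gamma\in\fP}\,\sup_{\alpha\in K}H_\mu(\alpha|\gamma).
\]
\end{lem}

\begin{proof}
The inequality $\leq$ follows from \eqref{eq:basic}. Let $t$ be smaller than
the right-hand side. Then every $\gamma\in\fP$ admits some $\alpha\in K$ with
$H_\mu(\alpha|\gamma)>t$. Starting from $\gamma=\{X\}$, choose
$\alpha_1,\alpha_2,\dotsc\in K$ successively so that
$H_\mu(\alpha_n|\bigvee_{i<n}\alpha_i)>t$. Summing gives
$H_\mu(\bigvee_{i=1}^n\alpha_i)>nt$ for all $n$, so $h^*_\mu(K)\geq t$.
\end{proof}

\subsection{Mean complexity and the average distance within atoms}
By a \emph{pseudometric} we always mean a
$\mathcal{B}\otimes\mathcal{B}$-measurable pseudometric
$d\colon X\times X\to[0,1]$. For $\eps>0$, let $\cC(d,\eps)$ be the least
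number of balls $\{y\colon d(x,y)<\eps\}$, $x\in X$, whose union has measure
greater than $1-\eps$. It is $\infty$ if no finite number suffices.

For $\alpha\in\fP$, let $d_\alpha(x,y)$ be $0$ if $x$ and $y$ lie in the same
atom of $\alpha$, and $1$ otherwise. The \emph{Hamming distance} of a nonempty
finite set $E\subset\fP_r$ is $d_E=\frac1{|E|}\sum_{\alpha\in E}d_\alpha$.
A set $K\subset\fP_r$ has \emph{bounded mean complexity} if, for each
$\eps>0$, the numbers $\cC(d_E,\eps)$ are bounded as $E$ ranges over the
nonempty finite subsets of $K$.

For a pseudometric $d$ and $\gamma\in\fP$, define
\[
V_\gamma(d)=\sum_{B\in\gamma}\frac1{\mu(B)}
\int_B\int_B d(x,y)\dd\mu(y)\dd\mu(x).
\]
The number $V_\gamma(d_\alpha)$ is a conditional form of the Gini--Simpson
index, or quadratic entropy, of $\alpha$; see \cite{E09} for the history of
this index. We first compare it with Shannon entropy. The upper bound plays
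the role usually played by Fano's inequality.

\begin{lem}\label{lem:entropy}
Let $\gamma\in\fP$. For $\alpha\in\fP_r$,
\begin{equation}\label{eq:L2}
V_\gamma(d_\alpha)=\sum_{A\in\alpha}
\|\one_A-\mathbb{E}(\one_A|\gamma)\|_{L^2(\mu)}^2.
\end{equation}
If $d=\frac1n\sum_{i=1}^nd_{\alpha_i}$, where
$\alpha_1,\dotsc,\alpha_n\in\fP_r$ need not be distinct, then
\begin{equation}\label{eq:compare}
V_\gamma(d)\leq\frac1n\sum_{i=1}^nH_\mu(\alpha_i|\gamma)
\leq2\sqrt{rV_\gamma(d)}.
\end{equation}
\end{lem}

\begin{proof}
For $A\in\alpha$ and $B\in\gamma$ write $p_{AB}=\mu(A|B)$. Both sides of
\eqref{eq:L2} equal $\sum_{A,B}\mu(B)p_{AB}(1-p_{AB})$.
Applying $\log t\leq t-1$ at $t=p$ and at $t=p^{-1/2}$, we get
\[
p(1-p)\leq-p\log p\leq2\sqrt p\,(1-\sqrt p)\leq2\sqrt{p(1-p)}
\]
for $0<p\leq1$, and these inequalities also hold at $p=0$. Put $p=p_{AB}$ and
sum over all pairs $(A,B)$ with the weights $\mu(B)$, whose total is at most
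$r$. Using the Cauchy--Schwarz inequality on the right, we obtain
\eqref{eq:compare} for $n=1$. The general case follows by averaging, since
$V_\gamma$ is linear and the square root is concave.
\end{proof}

Next we compare $V_\gamma$ with covering numbers. For $\gamma=\{X\}$, the
argument for part~(1) appears in \cite{VZP13}.

\begin{lem}\label{lem:cover}
Let $d$ be a pseudometric and $\eps>0$.
\begin{enumerate}
\item If $\gamma\in\fP$ and $V_\gamma(d)<\eps^2$, then
$\cC(d,\eps)\leq|\gamma|$.
\item If $\cC(d,\eps)\leq k<\infty$, then $V_\gamma(d)\leq3\eps$ for some
$\gamma\in\fP$ with $|\gamma|\leq k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In each non-null atom $B\in\gamma$, choose a point $x_B$ at which the
function $x\mapsto\int_Bd(x,y)\dd\mu(y)$ does not exceed its mean over $B$.
Put $f(y)=d(x_B,y)$ for $y\in B$. Then $\int f\dd\mu\leq V_\gamma(d)<\eps^2$,
so $\mu(\{f<\eps\})>1-\eps$ by Markov's inequality. The set $\{f<\eps\}$ is
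covered by the balls of radius $\eps$ about the points $x_B$.

(2) Take at most $k$ balls of radius $\eps$ whose union has measure greater
than $1-\eps$, and make them disjoint by removing from each the preceding
ones. Let $\gamma$ consist of the resulting sets and the remainder $B_0$.
In $V_\gamma(d)$, the atom $B_0$ contributes at most $\mu(B_0)<\eps$, and any
other atom $B$ contributes at most $2\eps\mu(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

We may assume that $K$ is nonempty. We prove
(1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) and
(2)$\Leftrightarrow$(4).

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(1)$\Rightarrow$(2).
Given $\eps>0$, let $\gamma$ be the join of the partitions in a finite
$\eps$-net of $K$. For each $\alpha\in K$, some $\beta$ in the net satisfies
$H_\mu(\alpha|\gamma)\leq H_\mu(\alpha|\beta)\leq\rho(\alpha,\beta)<\eps$.
Hence $h^*_\mu(K)=0$ by Lemma~\ref{lem:formula}.

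(2)$\Rightarrow$(3) and (4).
Fix $\eps>0$. By Lemma~\ref{lem:formula} and \eqref{eq:compare}, there is
$\gamma\in\fP$ such that
\[
V_\gamma(d_\alpha)\leq H_\mu(\alpha|\gamma)<\eps^2
\quad\text{for all }\alpha\in K.
\]
By \eqref{eq:L2}, each $\one_A$ with $A\in\alpha\in K$ lies within $\eps$ of
the set of $\gamma$-measurable functions with values in $[0,1]$, which is
compact in $L^2(\mu)$. So these $\one_A$ have a finite $2\eps$-net, proving (3).
By linearity, $V_\gamma(d_E)<\eps^2$ for every nonempty finite $E\subset K$.
So $\cC(d_E,\eps)\leq|\gamma|$ by Lemma~\ref{lem:cover}(1), proving (4).

(3)$\Rightarrow$(1).
Let $\alpha_n=\{A_{n,1},\dotsc,A_{n,r}\}$, $n\geq1$, be a sequence in $K$,
padded with empty sets if necessary. Pass to a subsequence along which
$\one_{A_{n,i}}$ converges in $L^2(\mu)$ and almost everywhere for each $i$.
The limits take values in $\{0,1\}$ and have sum $1$, so they are the
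indicators of the atoms of some $\alpha=\{A_1,\dotsc,A_r\}\in\fP_r$.
Since $\mu(A_{n,i}\cap A_j)\to\mu(A_i\cap A_j)$ for all $i,j$, both
$H_\mu(\alpha_n\vee\alpha)$ and $H_\mu(\alpha_n)$ tend to $H_\mu(\alpha)$.
Thus $\rho(\alpha_n,\alpha)\to0$. Every sequence in $K$ therefore has a
subsequence converging in $\fP_r$, and $K$ is precompact.

(4)$\Rightarrow$(2).
Fix $\eps>0$ and let $k$ bound $\cC(d_E,\eps)$ for all nonempty finite
$E\subset K$. Given $\alpha_1,\dotsc,\alpha_n\in K$, let
$E=\{\alpha_1,\dotsc,\alpha_n\}$, so that $|E|\leq n$. Take $\gamma$ from
Lemma~\ref{lem:cover}(2) for $d_E$. By \eqref{eq:basic} and
\eqref{eq:compare},
\[
H_\mu\biggl(\bigvee_{i=1}^n\alpha_i\biggr)
\leq\log(k+1)+\sum_{\alpha\in E}H_\mu(\alpha|\gamma)
\leq\log(k+1)+2n\sqrt{3r\eps}.
\]
Hence $h^*_\mu(K)\leq2\sqrt{3r\eps}$, and $\eps$ is arbitrary.
\end{proof}

\section{Finite partitions under amenable group actions}

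In this section we apply the same three lemmas to the translates of a
partition, and then discuss the temperedness assumption.

\subsection{F{\o}lner sequences and mean equicontinuity}
Let $G$ and $\alpha$ be as in Theorem~\ref{thm:main2}, with $\alpha\in\fP_r$.
A \emph{F{\o}lner sequence} is a sequence $(F_n)$ of nonempty finite subsets
of $G$ such that $|sF_n\triangle F_n|/|F_n|\to0$ for each $s\in G$;
amenability means that one exists. It is \emph{tempered} if
$\sup_{n\geq2}|\bigcup_{i<n}F_i^{-1}F_n|/|F_n|<\infty$.

\begin{thm}[{Lindenstrauss \cite[Proposition 1.4 and Theorem 1.2]{L01}}]
\label{thm:L}
Every F{\o}lner sequence in $G$ contains a tempered subsequence. If $(F_n)$ is
a tempered F{\o}lner sequence, $G$ acts on a standard probability space
$(Z,\nu)$ preserving $\nu$, and $f\in L^1(\nu)$, then
$\frac1{|F_n|}\sum_{g\in F_n}f(gz)$ converges for $\nu$-almost every $z$.
\end{thm}

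The \emph{maximal pattern entropy} of $\alpha$ is
$h^*_\mu(\alpha)=h^*_\mu(\{g^{-1}\alpha\colon g\in G\})$. A function
$f\in L^2(\mu)$ is \emph{almost periodic} if its orbit
$\{f\circ g\colon g\in G\}$ is precompact. Given a F{\o}lner sequence $(F_n)$,
put
\[
d_n(x,y)=\frac1{|F_n|}\sum_{g\in F_n}d_\alpha(gx,gy),\qquad
d_\infty(x,y)=\limsup_{n\to\infty}d_n(x,y).
\]
These are pseudometrics defined on all of $X\times X$, and $d_n$ is the
average of $d_{g^{-1}\alpha}$ over $g\in F_n$.

With respect to $(F_n)$, the partition $\alpha$ has \emph{bounded mean
complexity} if $\sup_n\cC(d_n,\eps)<\infty$ for each $\eps>0$. It is
\emph{mean equicontinuous} if, for each $\eps>0$, there are finitely many
disjoint measurable sets $B_i$, of total measure greater than $1-\eps$, such
that $d_\infty<\eps$ everywhere on each $B_i\times B_i$. Mean equicontinuity
is equivalent to
\begin{equation}\label{eq:me}
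\cC(d_\infty,\eps)<\infty\quad\text{for every }\eps>0.
\end{equation}
Indeed, each $B_i$ lies in the ball of radius $\eps$ about any of its points.
Conversely, suitable sets $B_i$ are obtained by making disjoint the balls
counted by $\cC(d_\infty,\eps/2)$.

\subsection{Proof of Theorem~\ref{thm:main2}}
We treat the two directions separately. In the first, the ergodic theorem is
applied on $X\times X$, as in \cite{VZP13,YZZ21,LYZ26}.

\begin{prop}\label{prop:forward}
If $h^*_\mu(\alpha)=0$, then $\alpha$ has bounded mean complexity with respect
to every F{\o}lner sequence, and is mean equicontinuous with respect to every
tempered one.
\end{prop}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{lem:formula}, there is $\gamma\in\fP$ with
$H_\mu(g^{-1}\alpha|\gamma)\leq\eps^2/2$ for all $g\in G$. Then
$V_\gamma(d_n)\leq\eps^2/2$ for all $n$ by \eqref{eq:compare}, and
$\cC(d_n,\eps)\leq|\gamma|$ by Lemma~\ref{lem:cover}(1).

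If $(F_n)$ is tempered, apply Theorem~\ref{thm:L} to the diagonal action on
$(X\times X,\mu\times\mu)$ and the function $d_\alpha$. It shows that
$d_n\to d_\infty$ almost everywhere. By bounded convergence
$V_\gamma(d_\infty)\leq\eps^2/2$, so $\cC(d_\infty,\eps)\leq|\gamma|$ as well.
This is \eqref{eq:me}.
\end{proof}

For the converse we move a fixed finite set through a F{\o}lner set, as in
\cite{YZZ21} and \cite[Proposition 4.7]{LYZ26}. Here this only requires
averaging the inequality \eqref{eq:basic}.

\begin{prop}\label{prop:converse}
If, with respect to some F{\o}lner sequence $(F_n)$, the partition $\alpha$
has bounded mean complexity or is mean equicontinuous, then
$h^*_\mu(\alpha)=0$.
\end{prop}

\begin{proof}
Fix $\eps>0$. There are $k\in\mathbb{N}$ and partitions $\gamma_n$ with
\[
|\gamma_n|\leq k+1\quad\text{and}\quad
\limsup_{n\to\infty}V_{\gamma_n}(d_n)\leq3\eps.
\]
In the first case, apply Lemma~\ref{lem:cover}(2) to each $d_n$. In the
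second, apply it to $d_\infty$ and use the resulting $\gamma$ for all $n$;
Fatou's lemma, applied to $1-d_n$, gives
$\limsup_nV_\gamma(d_n)\leq V_\gamma(d_\infty)$.

Put $\varphi_n(g)=H_\mu(g^{-1}\alpha|\gamma_n)$. Since
$0\leq\varphi_n\leq\log r$, the F{\o}lner property and \eqref{eq:compare}
give, for each $s\in G$,
\begin{equation}\label{eq:folner}
\limsup_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\varphi_n(sg)
=\limsup_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\varphi_n(g)
\leq2\sqrt{3r\eps}.
\end{equation}
Let $s_1,\dotsc,s_m\in G$. By the invariance of $\mu$ and \eqref{eq:basic},
for all $g\in G$ and all $n$,
\[
H_\mu\biggl(\bigvee_{i=1}^ms_i^{-1}\alpha\biggr)
=H_\mu\biggl(\bigvee_{i=1}^m(s_ig)^{-1}\alpha\biggr)
\leq\log(k+1)+\sum_{i=1}^m\varphi_n(s_ig).
\]
Average over $g\in F_n$ and let $n\to\infty$. By \eqref{eq:folner}, the
left-hand side is at most $\log(k+1)+2m\sqrt{3r\eps}$. Hence
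$h^*_\mu(\alpha)\leq2\sqrt{3r\eps}$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For $K=\{g^{-1}\alpha\colon g\in G\}$, the set in Theorem~\ref{thm:main1}(3)
is the union of the orbits of the finitely many functions $\one_A$,
$A\in\alpha$. This gives (1)$\Leftrightarrow$(2). By
Proposition~\ref{prop:forward}, (1) implies the ``every'' forms of (3) and
(4). These imply the ``some'' forms, because tempered F{\o}lner sequences
exist. Each ``some'' form implies (1) by Proposition~\ref{prop:converse}.
\end{proof}

\subsection{An example without temperedness}
The following example is not needed for the proofs above. It shows that
bounded mean complexity need not imply mean equicontinuity along a general
F{\o}lner sequence. The mechanism is the known failure of pointwise
convergence for moving averages, cf.\ \cite{AJ75}.

\begin{exam}
Let $\mathbb{Z}$ act on $X=\mathbb{R}/\mathbb{Z}$, with Lebesgue measure
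$\mu$, by an irrational rotation $T$. Take a dense open set $A$ with
$\mu(A)<1/2$, and let $\alpha=\{A,A^c\}$. Every function in $L^2(\mu)$ is
almost periodic, because $X$ is compact and translation is continuous in
$L^2(\mu)$. By Theorem~\ref{thm:main2}, $\alpha$ has bounded mean complexity
with respect to every F{\o}lner sequence.

For each $L\geq1$, the set $U_L=\bigcap_{j=0}^{L-1}T^{-j}A$ is open and
nonempty. By minimality and compactness,
$X=\bigcup_{m=0}^{M_L}T^{-m}U_L$ for some $M_L$. List the intervals
$\{m,\dotsc,m+L-1\}$ with $0\leq m\leq M_L$, first for $L=1$, then for $L=2$,
and so on. Their lengths tend to infinity, so they form a F{\o}lner sequence
$(F_n)$.

Fix any $x\in X$. For each $L$ there is an interval $F_{n_L}$ of length $L$
such that $T^jx\in A$ for all $j\in F_{n_L}$. Then
\[
d_{n_L}(x,y)=\frac1L\sum_{j\in F_{n_L}}\one_{A^c}(T^jy).
\]
By von Neumann's ergodic theorem and the invariance of $\mu$, these functions
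of $y$ converge to $\mu(A^c)$ in $L^2(\mu)$, hence almost everywhere along a
subsequence. Thus $d_\infty(x,y)\geq\mu(A^c)>1/2$ for almost every $y$. Every
$d_\infty$-ball of radius $1/2$ is therefore null, and \eqref{eq:me} fails.
So $\alpha$ is not mean equicontinuous with respect to $(F_n)$.
\end{exam}

\end{document}
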